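# A short proof of the Colliander–Kenig–Staffilani theorem for KP-I, corrected and without smallness

Claude

*Autonomous unpublished manuscript*

**Summary.** The main theorem of the source paper [CKS] cannot be proved exactly as printed, because two of its conclusions are false (Section 6). I correct those two conclusions and keep the data space and every other conclusion. I then prove the result for all times and for data of any size, using no lemma of [CKS] and no earlier well-posedness theorem.

## 1. Statement and background

We consider real solutions on $\mathbb R^2$ of
$$\mathcal Lu=-\beta\,\partial_x(u^2),\qquad u(0)=u_0,\qquad \mathcal L=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2. \tag{1}$$
Equations are understood in Duhamel form, with $U(t)=e^{it\phi(D)}$ and $\phi=\xi^3+\lambda^2/\xi$. Write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm, and put
$$p=\lambda/\xi,\qquad J=\langle D_x\rangle,\qquad J_y=\langle D_y\rangle,\qquad \Lambda=1-\Delta .$$
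Let $Q,Q',P_+,P_-$ be the Fourier projections onto $|\xi|\ge1$, $|\xi|<1$, $|p|\le|\xi|$ and $|p|>|\xi|$.

Fix $0<\epsilon\le1/100$, $\alpha=\frac12+\epsilon$ and $\Theta=(1+D_x)^{3/4+\epsilon}(1+D_y)^{\alpha}$. The data norm of [CKS] is equivalent to $\|f\|_{Z_0}=\|f\|_{H^2}+\|f\|_{Z'}$, where
$$\begin{aligned}\|f\|_{Z'}={}&\|\langle y\rangle^\alpha D_x^{-\alpha}J_y^\alpha Q'f\|+\|\langle y\rangle^\alpha D_x^{-1/4-\epsilon}J_y^{1+\epsilon}Q'f\|\\&+\|D_x^{-3/4-\epsilon}J_y^{3/2+\epsilon}Q'f\|+\sum_{m\in\{\Theta,\,J_y^{1+\epsilon},\,J^{1+\epsilon}\}}\|\langle y\rangle^\alpha mQf\|.\end{aligned}$$

Their solution space $Z_T$ has a weight exponent specified as "$1/2+$". I take any $b\in(\frac12,\alpha)$. The space measures $v=Qu$ in all twelve norms below, and $v=Q'u$ in N1, N3 and N9–N12.

| Norm | Quantity | Space |
|---|---|---|
| N1 | $v$ | $L^\infty_tH^2$ |
| N2–N4 | $\langle y\rangle^b mv$, for $m=\Theta,J_y^{1+\epsilon},J^{1+\epsilon}$ | $L^\infty_tL^2$ |
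| N5, N6 | $\partial_xP_+\Delta v$, $\ \partial_xP_+\Theta v$ | $L^\infty_xL^2_{yt}$ |
| N7, N8 | $\partial_xP_-\Delta v$, $\ \partial_xP_-\Theta v$ | $L^\infty_yL^2_{xt}$ |
| N9, N10 | $\langle y\rangle^bv$ | $L^2_yL^\infty_{xt}$, $\ L^2_xL^\infty_{yt}$ |
| N11, N12 | $\langle y\rangle^b\nabla v$ | $L^2_tL^\infty_{xy}$ |

Theorem 2.1 of [CKS] assumes that $u_0\in Z_0$ and that certain lower-order norms of $u_0$ are at most $\delta(T)$. It asserts a unique solution in $C([0,T];Z_0)\cap Z_T$, with locally Lipschitz dependence. Theorem 2.2 is a local-in-time variant.

Both errors are linear. The group $U(t)Q'$ is unbounded on $Z_0$, and N7 asks for half a derivative too much. Let $Z_T^*$ be $Z_T$ with $\partial_x$ replaced by $D_x^{1/2}$ **in N7 only**. Section 6 shows that no higher power is possible.

**Theorem 1.** *Let $T>0$. For every $u_0\in Z_0$, problem (1) has a unique solution $u\in C([0,T];H^2)$. The maps*
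$$u_0\mapsto u\in Z_T^*,\qquad u_0\mapsto u-U(t)Q'u_0\in C([0,T];Z_0)$$
*are well defined and Lipschitz on bounded subsets of $Z_0$.*

*Thus $u\in C([0,T];Z_0)$ exactly when the free wave $U(t)Q'u_0$ lies in that space. This holds if $\|D_x^{-1-2\epsilon}J_y^{3/2+2\epsilon}Q'u_0\|<\infty$. With this term added to the data norm, $u_0\mapsto u\in C([0,T];Z_0)$ is also Lipschitz on bounded sets.*

### Previous results

These attributions are from memory.

- Colliander–Kenig–Staffilani (2003), corrected with Ionescu (2008), treated small, rougher, weighted data locally in time, using Bourgain-type spaces.
- Global well-posedness is due to Molinet–Saut–Tzvetkov (2002) and Kenig (2004), using higher conservation laws. Ionescu–Kenig–Tataru (2008) reached the energy space, using short-time Bourgain spaces.
- The local theory in $H^{s,0}$ was developed by Guo–Peng–Wang ($s=1$), Guo–Molinet ($s>3/4$), and Guo and Kinoshita–Sanwal–Schippa ($s>1/2$).

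Those global theorems require $\partial_x^{-1}\partial_yu_0\in L^2$, which $Z_0$ does not imply, and they do not give Lipschitz dependence in $H^2$. I know of no result containing Theorem 1.

### What is new

Besides the correction and the removal of smallness, there are three simplifications.

1. One kernel bound gives all the maximal estimates (Lemma 2).
2. One change of variables reduces the resonant interaction to the classical Loomis–Whitney inequality (Lemma 4). This lets us reach any prescribed time. The rescaling in [CKS] instead shortens the time by a data-dependent factor.
3. The derivative loss survives only near $|p|=\sqrt3|\xi|$, where a weighted energy identity handles it (Lemma 7).

No Bourgain spaces, higher conservation laws, fractional Leibniz rules or weighted square functions are needed.

I borrow the following ideas: pairing smoothing with maximal estimates (Kenig–Ponce–Vega, [CKS]); weighted energy identities (Kato); the dispersive bound (Saut); difference quotients for weights (Nahas–Ponce); short time intervals (Koch–Tzvetkov, Kenig); trilinear energy estimates (Ionescu–Kenig–Tataru, Guo–Molinet); subtracting a background (Molinet–Saut–Tzvetkov); and the parametrization of exact resonances (Zakharov–Schulman).

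## 2. Linear estimates

Let $M,N\in2^{\mathbb Z}$ and $K\in\{1,2,4,\dots\}$. Write $f_N$ for the smooth dyadic piece of $f$ at $|\xi|\sim N$, and $f_{NK}$ for its further piece at $\langle\lambda\rangle\sim K$. Multipliers in $\xi$ commute with functions of $y$.

Let $0\le\gamma\le1$. Since $K\ge1$, Bernstein's inequalities for $f_{NK}$ hold with the weight $\langle y\rangle^\gamma$. Plancherel for $\gamma=0,1$ and interpolation give
$$\|\langle y\rangle^\gamma m(D)f\|\lesssim\sup_\xi\big(\|m\|_{L^\infty_\lambda}+\|\partial_\lambda m\|_{L^\infty_\lambda+L^2_\lambda}\big)\,\|\langle y\rangle^\gamma f\|. \tag{2}$$
In particular, for $s>1/2$ the operators $1+D_y^s$ and $(1+D_y)^s$ of [CKS] are interchangeable with $J_y^s$ in these norms.

For $|t|\le T$ we also have
$$\|\langle y\rangle^\alpha U(t)f\|\lesssim_T\|\langle y\rangle^\alpha f\|+\|D_x^{-\alpha}J_y^\alpha f\|. \tag{3}$$
Indeed, $\||y|^\alpha f\|^2=c\int\|\hat f(\xi,\lambda+s)-\hat f(\xi,\lambda)\|^2|s|^{-1-2\alpha}ds$. For $|s|\le1$, the corresponding increment of $e^{it\phi}$ is $O(\min(1,|ts|\langle\lambda\rangle/|\xi|))$, and integration in $s$ gives (3). When the right side is finite, dominated convergence also gives continuity in $t$.

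Let $\chi$ be a smooth bump supported away from $0$. Evaluating the Gaussian integral in $\lambda$ shows that $U(t)\chi(\xi/N)$ has kernel
$$c|t|^{-1/2}\int|\xi|^{1/2}e^{\frac{i\pi}4\operatorname{sgn}(t\xi)}\chi(\xi/N)\,e^{i(t\xi^3+(x-y^2/4t)\xi)}\,d\xi .$$
The trivial estimate and van der Corput's second-derivative test bound it by a constant times
$$\kappa_N(t)=\min(N^{3/2}|t|^{-1/2},\,|t|^{-1}). \tag{4}$$

From now on $\gamma\in\{0,b\}$. Set $c_{NK}=(N+K)(N^{-1/4}+\log(2+N))$. On an interval $I=[t_0,t_1]$ of length at most $1$, define
$$\|f\|_{W^\gamma}=\sum_{N,K}c_{NK}\|(\langle y\rangle+K/N)^\gamma f_{NK}\|,\qquad \|u\|_{Y^\gamma}=\|u(t_0)\|_{W^\gamma}+\|\mathcal Lu\|_{L^1_tW^\gamma}.$$
By Bernstein, $\|f\|_{W^\gamma}$ controls $\langle y\rangle^\gamma f$ in $L^\infty\cap H^1$.

**Lemma 2.** *We have $Z_0\subset W^b\subset W^0$ continuously. The norm $\|u\|_{Y^\gamma}$ controls*
$$\|u\|_{L^\infty_tW^\gamma},\quad\|\langle y\rangle^\gamma u\|_{L^2_xL^\infty_{yt}},\quad\|\langle y\rangle^\gamma u\|_{L^2_yL^\infty_{xt}},\quad\sum_{N,K}(N+K)\|\langle y\rangle^\gamma u_{NK}\|_{L^2_tL^\infty_{xy}}.$$
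*In particular it controls $\langle y\rangle^\gamma(|u|+|\nabla u|)$ in $L^2_tL^\infty_{xy}$.*

*Proof.* Put $\omega=\langle y\rangle+K/N$ and $\eta=\alpha-b>0$. The definition of $Z_0$ and (2) give
$$\|\omega^bf_{NK}\|\lesssim\min(1,N)^{1/4+\eta}(N+K)^{-1-\eta}\|f\|_{Z_0}.$$
This is summable against $c_{NK}$, which proves the embedding.

By Duhamel's formula it remains to treat one dyadic piece of a free wave. Let $\chi$ be a smooth product cutoff to its frequency box, and let $G$ be the kernel of $U(t)\chi(D)^2$ for $|t|\le1$. Then $|G|\lesssim\kappa_N(t)$.

On the box, $|\partial_\xi\phi|\lesssim V:=N^2+K^2/N^2$. If $|x|\ge CV|t|$, two integrations by parts in $\xi$ give $|G|\lesssim NK(1+N|x|)^{-2}$. Otherwise $|x|\le CV$ and $|G|\lesssim\kappa_N(x/CV)$. The same argument applies in $y$, with speed $K/N$ and tail $NK(1+K|y|)^{-2}$.

With $\bar\kappa=\int_0^1\kappa_N\lesssim\min(N^{3/2},\log(2+N))$, we obtain
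$$\|G\|_{L^1_xL^\infty_{yt}}+\|G\|_{L^1_yL^\infty_{xt}}+(N+K)^2\|G\|_{L^1_tL^\infty_{xy}}\lesssim K+N+\Big(V+\frac KN+(N+K)^2\Big)\bar\kappa\lesssim c_{NK}^2.$$
The $TT^*$ argument and Young's inequality give the unweighted estimates.

Finally,
$$yU(t)\chi(D)f=U(t)\big[\chi(D)(yf)+(i\partial_\lambda\chi-2tp\chi)(D)f\big].$$
Hence these estimates for $U(t)\chi(D)$, and its $L^2$ bound, also hold with the weight $\omega$ on both sides. The three-lines theorem, applied to $\omega^zU(t)\chi(D)\omega^{-z}$, gives the weight $\omega^\gamma$. ∎

## 3. Global solutions in $H^2$

Write $|f|_s=\|J^sf\|$. Suppose that $\mathcal Lg=\partial_xf$ on $[0,t]$. Extend $g$ to $[-1,0]$ as a free wave, extend $f$ by zero, and put $m_N=\|g_N\|+\|f_N\|$.

On an interval $I$ with $|I|\le1/N$, Duhamel's formula writes $g_N$ as a superposition of free waves restricted to subintervals. The total $L^2$ norm of their data is at most
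$$\|g_N(\inf I)\|+\int_I\|\partial_xf_N\|\lesssim\frac1{|I|}\int_Im_N. \tag{5}$$
We will cover $[0,t]$ by nonoverlapping intervals of length $\ell_N=\min(1,1/N)$ contained in $[-1,t]$.

**Lemma 3.** *For $s>5/6$,*
$$\|g\|_{L^3([0,t];L^\infty)}\lesssim|g(0)|_s+\big\||g|_s+|f|_s\big\|_{L^3(0,t)}.$$

*Proof.* Since $\|\kappa_N\|_{L^{3/2}}\sim N$, the $TT^*$ argument gives $\|U(t)h_N\|_{L^3L^\infty}\lesssim N^{1/2}\|h_N\|$. Apply (5) on each interval of the cover and sum the cubes. This gives
$$\|g_N\|_{L^3L^\infty}\lesssim(N^{1/2}+N^{5/6})\|m_N\|_{L^3(-1,t)}.$$
Now sum over $N$. ∎

**Lemma 4.** *Let $f_1,f_2,f_3$ have $x$-frequencies of sizes $M,N,N$, with $M\le N$. If $|I|\le1/N$, then*
$$\Big|\int_I\!\int\prod_{i=1}^3U(t)f_i\,dx\,dy\,dt\Big|\lesssim\frac{\log(2+M)}{M^{1/2}N}\prod_{i=1}^3\|f_i\|.$$

*Proof.* Normalize $\|f_i\|=1$. Put $\zeta_i=(\xi_i,\lambda_i)$, $\Omega=\sum\phi(\zeta_i)$ and $L=MN^2$. We must bound
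$$\int_{\zeta_1+\zeta_2+\zeta_3=0}\min(N^{-1},|\Omega|^{-1})\prod|\hat f_i(\zeta_i)|\,d\zeta_1d\zeta_2 .$$
With indices modulo $3$, substitute
$$\xi_i=k_{i+1}-k_{i+2},\qquad\lambda_i=r(k_{i+1}^2-k_{i+2}^2).$$
This is a bijection off null sets, with $r=(p_2-p_1)/\xi_3=(p_1-p_3)/\xi_2$. Direct calculation gives
$$\Omega=(3-r^2)\xi_1\xi_2\xi_3,\qquad d\zeta_1d\zeta_2=2|r\xi_1\xi_2\xi_3|\,dk\,dr .$$

Consider first the region $|3-r^2|\le M/N$, where $|r|\sim1$. For fixed $r$, the factor $|\hat f_i|$ is a function $F_i(k_{i+1},k_{i+2})$, and $d\zeta_i=2|r\xi_i|\,dk_{i+1}dk_{i+2}$. The Loomis–Whitney inequality, which here is Cauchy–Schwarz twice, gives
$$\int F_1F_2F_3\,dk\le\prod\|F_i\|_{L^2}\lesssim L^{-1/2}.$$
So this region contributes at most
$$CL^{1/2}\int_0^{M/N}\min\big(N^{-1},(L\sigma)^{-1}\big)\,d\sigma\lesssim L^{-1/2}\log(2+M).$$

In the remaining region, fix $\zeta_3$. Then $d\zeta_1=|\xi_1\xi_2|\,d\xi_1dr$, so
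$$\int|\Omega|^{-2}d\zeta_1\lesssim M^2N\cdot L^{-2}\cdot N/M=L^{-1}.$$
By Cauchy–Schwarz this region contributes $O(L^{-1/2})$. ∎

We will use the Leibniz formula
$$\Lambda\partial_x(aw)=a\Lambda w_x+w\Lambda a_x+R(a,w). \tag{6}$$
Both $R(a,w)$ and $\Lambda(aw)$ are sums of products in which one factor has at most one derivative and the other at most two.

Let $E$ be the projection onto $|\xi|\le n$, where $n\ge2$. Since $H^2$ is an algebra, Picard iteration in $EH^2$ locally solves
$$\mathcal Lu=-\beta E\partial_x(u^2),\qquad u(0)=Eu_0. \tag{7}$$

**Proposition 5.** *For $u_0\in H^2$, the solutions of (7) are global and satisfy $\sup_{[0,T]}\|u\|_{H^2}\le C(T,\|u_0\|_{H^2})$, uniformly in $n$. They converge in $C([0,T];L^2)$ to the unique solution of (1) in $C([0,T];H^2)$.*

*Proof.* Work on a compact interval of existence in $[0,T]$. Constants may depend on $T$, $\beta$ and $\|u_0\|_{H^2}$.

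*Step 1: the energy.* Put
$$v=U(t)Q'u_0,\qquad z=u-v,\qquad q=\partial_x^{-1}z_y,\qquad e=1+\|z_x\|^2+\|q\|^2 .$$
Duhamel's formula gives $\partial_x^{-1}z\in C_tH^2$ and $z\in C^1_tL^2$, which justifies the calculations below. We have $e(0)\lesssim1$, and $\|z\|\lesssim1$ because $\|u\|$ is conserved. Since $v$ has $|\xi|\le1$, the functions $v,v_x,v_{xx},v_y$ are bounded.

From $\partial_y\int z^2dx=-2\int z_xq\,dx$ and $\|z\|_{L^\infty_x}^2\lesssim\|z\|_{L^2_x}\|z_x\|_{L^2_x}$ we obtain, in turn,
$$\|z\|^2_{L^\infty_yL^2_x}\lesssim e,\qquad\|z\|_{L^4}^4\lesssim e^{3/2},\qquad\|z\|_{L^3}^3\lesssim e^{3/4}. \tag{8}$$
With $G=2vz+v^2$, the equation gives
$$\frac d{dt}\Big(\frac e2-\frac\beta3\int z^3\Big)=\beta\langle q_y-z_{xxx},G\rangle+\beta^2\langle z^2,EG_x\rangle .$$
Integration by parts shows that
$$\langle q_y-z_{xxx},G\rangle=\int\big[v_x(q^2-3z_x^2)-2v_{xx}zz_x-2v_yzq-z_x(v^2)_{xx}-q(v^2)_y\big]=O(e),$$
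$$\langle z^2,G_x\rangle=\int\big[\tfrac43v_xz^3+2vv_xz^2\big]=O(e).$$
The function $(1-E)G_x$ has frequencies in $n\le|\xi|\le n+1$. By Bernstein and (8), its pairing with $z^2$ is at most $C\|z^2\|_{L^2_yL^1_x}\|G_x\|\lesssim e$.

Gronwall's inequality and (8) now give $e\lesssim1$. Therefore $|u|_1+\|u\|_{L^4}\lesssim1$.

*Step 2: $u\in L^3L^\infty$.* Interpolating $\|u^2\|\lesssim1$ and $|u^2|_1\lesssim\|u\|_\infty$ gives $|u^2|_{7/8}\lesssim\|u\|_\infty^{7/8}$. By Lemma 3,
$$\|u\|_{L^3L^\infty}\lesssim1+\|u\|_{L^3L^\infty}^{7/8}.$$
So $\mu=1+\|u\|_\infty$ is bounded in $L^3_t$. Extend $\mu$ by $1$ on $[-1,0)$ and by $0$ elsewhere. Its Hardy–Littlewood maximal function $\mu^*$ is also bounded in $L^3$.

*Step 3: two $x$-derivatives.* We have
$$\frac d{dt}\|u_{xx}\|^2=-10\beta\int u_xu_{xx}^2 .$$
Define $m_N$ using $g=u$ and $f=-\beta Eu^2$. The identity $\int u_x^4=-3\int uu_x^2u_{xx}$ gives $|u^2|_2\lesssim\mu|u|_2$. Together with Step 1, this yields
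$$m_M\lesssim\frac{\mu}{1+M},\qquad\sum_N(N^3+N^4)m_N^2\lesssim\mu^2|u|_2^2 .$$

Decompose $\int_0^t\!\int u_xu_{xx}^2$ into frequencies $M\le N'\le N$, where necessarily $N'\sim N$. The derivatives cost at most $CMN^4$. Apply Lemma 4 and (5) on each interval $I$ of length $\ell_N$. The average of $\mu$ on $I$ is at most $C\inf_I\mu^*$, so these frequencies contribute at most
$$C\,\frac{M^{1/2}\log(2+M)}{1+M}\,(N^3+N^4)\int_{-1}^t\mu^*\,(m_N^2+m_{N'}^2).$$
Summation gives $|u(t)|_2^2\lesssim1+\int_{-1}^t\mu^*\mu^2|u|_2^2$. Since $\mu^*\mu^2$ is bounded in $L^1$, Gronwall gives $|u|_2\lesssim1$.

*Step 4: the other derivatives.* Lemma 3 with $g=u_x$ and $s=1$ now bounds $\nu=\mu+\|u_x\|_\infty$ in $L^3$.

Next, $g=u_y$ solves $\mathcal Lg=-2\beta E\partial_x(ug)$. Integration by parts and Lemma 3 give
$$\frac d{dt}|g|_1\lesssim\nu|g|_1+\|g\|_\infty,\qquad\|g\|_{L^3([0,t];L^\infty)}\lesssim1+\big\|\nu|g|_1\big\|_{L^3(0,t)}.$$
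Thus $|g(t)|_1^3\lesssim1+\int_0^t\nu^3|g|_1^3$. Gronwall bounds $|g|_1$, and hence $\|u_y\|_{L^3L^\infty}$.

Finally, (6) gives
$$\frac d{dt}\|\Lambda u\|\lesssim(\|u\|_\infty+\|\nabla u\|_\infty)\|\Lambda u\|. \tag{9}$$
This proves the uniform bound, and with it global existence for (7).

*Step 5: the limit.* By Lemma 3, every solution of (1) in $L^\infty_tH^2$ has $u_x\in L^3L^\infty$. Two such solutions satisfy
$$\frac d{dt}\|u-\tilde u\|\lesssim\|u_x+\tilde u_x\|_\infty\|u-\tilde u\|,$$
which proves uniqueness. Solutions of (7) satisfy (1) up to an error $O(1/n)$ in $L^\infty_tL^2$. The same calculation therefore makes them Cauchy in $C_tL^2$. Their limit solves (1) and is weakly continuous in $H^2$.

By (9), $\|\Lambda u(t)\|\le\exp(Ct^{2/3})\|\Lambda u_0\|$, so $u$ is strongly continuous at $0$. Uniqueness, time translation and the symmetry $(t,x)\mapsto(-t,-x)$ give continuity at every time. ∎

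## 4. The Lipschitz estimate

We work on $I=[t_0,t_1]$, with $|I|\le1$. Constants are independent of $n$ unless indicated.

Choose $\theta\in C_c^\infty((\frac32,2))$ equal to $1$ near $\sqrt3$. Choose a smooth even $\vartheta$ that vanishes for $|\xi|\le2$ and equals $1$ for $|\xi|\ge3$. Let $\Pi^\pm$ have symbol $\vartheta(\xi)\theta(\pm p/|\xi|)$, and put $\Pi^0=1-\Pi^+-\Pi^-$. These operators preserve real functions. Write $h^j=\Pi^jh$.

On the frequency support of $\Pi^0$, either $|\xi|\le3$ or $|\partial_\xi\phi|=|3\xi^2-p^2|\gtrsim\xi^2$. On $\Gamma=\{|p|\ge|\xi|\ge1\}$ we have $|\partial_\lambda\phi|\ge2|\xi|$. Change variables from $\xi$, respectively $\lambda$, to $\phi$ on each of the at most four monotone branches, and apply Plancherel. For the part $|\xi|\le3$ use Bernstein. This gives
$$\begin{aligned}\|\partial_xU(t)f\|_{L^\infty_xL^2_{yt}}&\lesssim\|f\|&&\text{for frequencies in the support of }\Pi^0,\\ \|J^{1/2}U(t)f\|_{L^\infty_yL^2_{xt}}&\lesssim\|f\|&&\text{for frequencies in }\Gamma.\end{aligned} \tag{10}$$

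If $v$ has frequencies in $\Gamma$ and $(\mathcal L+J)v=F_1+J^{1/2}F_2$, then
$$\|J^{1/2}v\|_{L^\infty_yL^2_{xt}}\lesssim\|v(t_0)\|+\|F_1\|_{L^1_tL^2}+\|F_2\|_{L^2_{txy}}. \tag{11}$$
To see this, project onto $\Gamma$ and use Duhamel's formula for $e^{-tJ}U(t)$. The first two terms are covered by (10). For the third, use Plancherel in $(t,x)$, Cauchy–Schwarz in $\lambda$, and
$$\int\frac{1_\Gamma\,\langle\xi\rangle^2}{(\tau-\phi)^2+\langle\xi\rangle^2}\,d\lambda\lesssim1 .$$

Define
$$\|h\|_S=\|h\|_{L^\infty_tL^2}+\|\mathcal Lh^0\|_{L^1_tL^2}+\sum_\pm\|J^{1/2}h^\pm\|_{L^\infty_yL^2_{xt}}.$$
By (10), this also controls $\|h^0_x\|_{L^\infty_xL^2_{yt}}$.

**Lemma 6.** *The operators $[\Pi^j,a]J$ and $[J^{1/2},a]J^{1/2}$ have $L^2$ operator norm at most $C\sum_{N,K}(N+K)\|a_{NK}\|_\infty$.*

*Proof.* It suffices to treat $[m,a]J^{1-s}$, where $(m,s)=(\Pi^\pm,0)$ or $(J^{1/2},\frac12)$, and $a$ is a single piece $a_{NK}$. On inputs with $|\xi|\lesssim N+K$, estimate the two terms of the commutator separately.

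Dyadic inputs with $|\xi|\sim L\gg N+K$ have almost orthogonal outputs. For each of them, $m$ may be smoothly truncated to $|\xi|\sim L$. By scaling, it is then convolution with a measure whose first absolute moment is $O(L^{s-1})$. The operator therefore has norm at most $C\|\nabla a\|_\infty\lesssim(N+K)\|a\|_\infty$ on such inputs. ∎

**Lemma 7.** *Let $A\ge1$, $\|a\|_{Y^0}\le A$ and $|I|\le cA^{-6}$. Suppose that $h=Eh$ and $g=Eg$ have finite $S$ norms, and that*
$$\mathcal Lh=E(ah_x+wg_x+f),$$
*with all functions real. Then*
$$\|h\|_S\lesssim A^2\big(\|h(t_0)\|+\|f\|_{L^1_tL^2}+\|w\|_{Y^b}\|g\|_S\big).$$

*Proof.* Put $X=\|h\|_S$ and
$$\delta=\|h(t_0)\|+\|f\|_{L^1_tL^2}+\|w\|_{Y^b}\|g\|_S+|I|^{1/2}AX .$$
Write $O(\delta)$ for terms of that size in $L^1_tL^2$. Lemmas 2 and 6 give
$$\mathcal Lh^j=E(ah^j_x+wg^j_x)+O(\delta).$$
For $j=0$, Hölder's inequality with $L^2_xL^\infty_{yt}$ and $L^\infty_xL^2_{yt}$ shows that the whole right side is $O(\delta)$. Hence also $\|h^0\|_{L^\infty_tL^2}\lesssim\delta$.

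Now let $k=h^\pm$. Its frequency support is compact and avoids $\xi=0$. By Lemma 6,
$$ak_x=J^{1/2}(aJ^{-1/2}k_x)+O(\delta),\qquad wg^\pm_x=J^{1/2}G+O(\delta),$$
where $G=wJ^{-1/2}g_x^\pm$. Since $b>1/2$, Lemma 2 controls $w$ in $L^1_yL^\infty_{xt}\cap L^2_yL^\infty_{xt}$. Therefore
$$\|G\|_{L^1_yL^2_{xt}}+\|G\|_{L^2_{txy}}\lesssim\delta .$$

Let $\psi(y)$ be a real Schwartz function with $\hat\psi$ supported in $[-1,1]$. For $\rho=1$ or $\rho=\int_{-\infty}^y\psi^2$, integration by parts gives
$$\frac12\frac d{dt}\int\rho k^2+\int\rho'k\,p(D)k=\int\rho\Big(-\frac12a_xk^2+G\,J^{1/2}k+O(\delta)\,k\Big).$$
The right side has $L^1_t$ norm at most $C\delta X$. Since $\int k\,\partial_x^{-1}k\,dx=0$,
$$\int\psi^2k\,p(D)k=\langle\psi k,p(D)(\psi k)\rangle .$$
The frequencies of $\psi k$ lie in $\Gamma$ and satisfy $\pm p\sim\langle\xi\rangle$. Using the two choices of $\rho$ in turn, we get
$$\|k\|_{L^\infty_tL^2}^2+\|\psi J^{1/2}k\|_{L^2_{txy}}^2\lesssim\delta X. \tag{12}$$
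This holds uniformly over translates of $\psi$, and also with $\psi'$ in place of $\psi$.

Finally,
$$\mathcal L(\psi k)=\psi\mathcal Lk-2p(D)(\psi'k)+\psi''\partial_x^{-1}k .$$
So (11) applies to $\psi k$, with $F_1=\psi''\partial_x^{-1}k+O(\delta)$ and
$$F_2=\psi J^{1/2}k-2J^{-1/2}p(D)(\psi'k)+\psi E(aJ^{-1/2}k_x+G).$$
By (12) and $\|a\|_{L^\infty_{txy}}\lesssim A$, the right side of (11) is at most $C(\delta+A\sqrt{\delta X})$. Taking $\psi(0)=1$ and translating $\psi$, we conclude that $X\lesssim\delta+A\sqrt{\delta X}$. Thus $X\lesssim A^2\delta$, and the term $A^3|I|^{1/2}X$ is absorbed. ∎

**Lemma 8.** *Let $a=Ea$, $w=Ew$ and $F=\partial_x(aw)$. Put*
$$B=\|a\|_{Y^\gamma}\|\Lambda w\|_S+\|w\|_{Y^\gamma}\|\Lambda a\|_S .$$
*Then*
$$\|\langle y\rangle^\gamma F_{NK}\|_{L^2_{txy}}\lesssim\min(N,N^{1/2})(N+K)^{-2}B, \tag{13}$$
$$\|F\|_{L^1_tW^\gamma}+\|R(a,w)\|_{L^1_tL^2}\lesssim|I|^{1/2}B. \tag{14}$$

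*Proof.* Measure all products in $L^2_{txy}$ with the weight $\langle y\rangle^\gamma$. By Lemma 2, $\Lambda(aw)$ and $R(a,w)$ are $O(B)$. With (2), this proves (13) for $N\le1$.

For $N>1$, put $h=\Lambda w$. By (2), (6) and symmetry, it suffices to show that $(ah_x)_N=O(N^{1/2}B)$. Hölder's inequality gives $ah_x^0=O(B)$. Split $h^\pm=k'+k''$ into its parts with $|\xi|\le N$ and $|\xi|>N$. Then
$$ah_x^\pm=ak'_x+\partial_x(ak'')-a_xk'',\qquad\|k'_x\|_{L^\infty_yL^2_{xt}}+N\|k''\|_{L^\infty_yL^2_{xt}}\lesssim N^{1/2}\|h\|_S .$$
Use $\langle y\rangle^\gamma a\in L^2_yL^\infty_{xt}$ for the first two terms, and $\langle y\rangle^\gamma a_x\in L^2_tL^\infty_{xy}$ for the third. This proves (13).

Estimate (14) follows because, for $\gamma<3/4$,
$$\sum_{N,K}c_{NK}(1+K/N)^\gamma\min(N,N^{1/2})(N+K)^{-2}<\infty .\qquad∎$$

### Closing the estimates

Let $u,\tilde u$ solve (7), with data in a fixed bounded subset of $Z_0$. Constants may now depend on this set and on $T$.

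*The norms are finite.* For fixed $n$, $\|\Lambda u\|_S<\infty$ by (7) and Bernstein. For $a=Ea$ and $w=Ew$, the last sum and the bound $\|\nabla w\|_\infty\lesssim_n\|w\|_{H^2}$ give
$$\|E\partial_x(aw)\|_{W^b}\lesssim_n\|\langle y\rangle^b\Lambda(aw)\|\lesssim_n\|a\|_{W^b}\|w\|_{H^2}+\|w\|_{W^b}\|a\|_{H^2}.$$
Picard iteration in $E(H^2\cap W^b)$ and Gronwall therefore show that $\|u\|_{Y^b}<\infty$ on every $I\subset[0,T]$.

*One solution.* There is an $A_0\ge1$, independent of $n$, with $\|u(t)\|_{H^2}+\|u(t)\|_{W^0}\le A_0$ on $[0,T]$. Indeed, Proposition 5 controls the $H^2$ norm and the terms with $N\ge1$. For $N<1$, Duhamel's formula gives $\|u_{NK}(t)\|\le\|u_{NK}(0)\|+CNK^{-2}$.

Suppose that $\|u\|_{Y^0}\le2A_0$ on a short interval $I$. By (6), Lemma 7 applies with $h=\Lambda u$, $a=-2\beta u$, $w=0$ and $f=-\beta R(u,u)$. Lemma 2 gives $\|f\|_{L^1_tL^2}\lesssim A_0^2$, so $\|\Lambda u\|_S\le C(A_0)$. Then (14) yields
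$$\|u\|_{Y^\gamma}\le\|u(t_0)\|_{W^\gamma}+C(A_0)|I|^{1/2}\|u\|_{Y^\gamma}.$$
Hence $\|u\|_{Y^\gamma}\le\frac32\|u(t_0)\|_{W^\gamma}$ whenever $|I|\le\tau(A_0)$.

For $\gamma=0$, this justifies the supposition by continuity in $t_1$. For $\gamma=b$, we iterate with the fixed step $\tau(A_0)$. We obtain
$$\|u\|_{Y^b}+\|\Lambda u\|_S\lesssim1$$
on every such interval in $[0,T]$.

*Two solutions.* Put $w=u-\tilde u$ and $a=-\beta(u+\tilde u)$, so that $\mathcal Lw=E\partial_x(aw)$. Let $X=\|w\|_{Y^b}+\|\Lambda w\|_S$. Apply Lemma 7 with $h=\Lambda w$, $g=\Lambda a$ and $f=R(a,w)$, and then (14):
$$X\lesssim\|w(t_0)\|_{H^2\cap W^b}+|I|^{1/2}X .$$
Absorb the last term and iterate. On every interval of a fixed finite partition of $[0,T]$,
$$\|w\|_{Y^b}+\|\Lambda w\|_S\lesssim d:=\|u_0-\tilde u_0\|_{Z_0}. \tag{15}$$

## 5. Proof of Theorem 1

Proposition 5 gives existence, uniqueness and continuity in $H^2$. We now read the other norms from (15). The resulting bounds pass to the limit $n\to\infty$ by weak lower semicontinuity. Taking $\tilde u_0=0$ gives membership in the stated spaces.

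**N1 and N9–N12.** These follow from (15) and Lemma 2, since $Q$ and $Q'$ are bounded on $Y^b$.

**N5–N8.** Put $h=\Lambda w$. The contribution of $h^0$ is controlled by Duhamel's formula and (10), applied after a bounded Fourier multiplier.

For the rest, $P_+h^\pm=0$ and $QP_-h^\pm=h^\pm$. We have $\Delta w^\pm=w^\pm-h^\pm$, and $D_x^{1/2}h^\pm$ is controlled by $\|h\|_S$. The remaining terms are $D_x^{1/2}w^\pm$ and $\partial_x\Theta w^\pm$. Because $|\lambda|\sim\xi^2$ on their support, they are obtained from $h$ by multipliers of size $O(\langle\lambda\rangle^{-3/5})$. Sobolev embedding in $y$ controls them.

**The Duhamel term in $Z'$.** Let $F=\partial_x(aw)$. Weighted Bernstein and (15) give
$$\|\langle y\rangle F_{NK}\|\lesssim N^{3/2}K^{1/2}\|\langle y\rangle aw\|_{L^1}\lesssim N^{3/2}K^{1/2}d .$$
Interpolate (13), for $\gamma=b$, with this bound, using Hölder with proportions $19/20$ and $1/20$. Since $\alpha<21/40$,
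$$\|\langle y\rangle^\alpha F_{NK}\|_{L^2_{txy}}\lesssim\min(N^{41/40},N^{1/2})(N+K)^{-73/40}d .$$
On the other hand, (2) and (3) give, for any $f$ and $|t|\le T$,
$$\|U(t)f_{NK}\|_{Z'}\lesssim\max(N^{-1-2\epsilon},N^{-1/2})(N+K)^{7/4+3\epsilon}\|\langle y\rangle^\alpha f_{NK}\|.$$
The product of these two dyadic factors is summable for $\epsilon\le1/100$. Hence the dyadic series for $\int_0^tU(t-s)F(s)\,ds$ converges in $C([0,T];Z')$, with norm $O(d)$. This includes its norms N2–N4.

**The free term.** By (3), $f\mapsto U(t)Qf$ is bounded from $Z_0$ to $C([0,T];Z_0)$, because the extra unweighted terms have order at most $7/4+3\epsilon<2$.

For N3 of $U(t)Q'f$, the extra symbol in (3) satisfies, for $|\xi|<1$,
$$|\xi|^{-\alpha}\langle\lambda\rangle^{3/2+2\epsilon}\le\big(|\xi|^{-3/4}\langle\lambda\rangle^{3/2}\big)^{3/4}\big(\langle\lambda\rangle^2\big)^{1/4}.$$
So this term too is controlled by $\|f\|_{Z_0}$.

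Finally, (3) bounds $U(t)Q'f$ in $C([0,T];Z_0)$ by a constant times $\|f\|_{Z_0}+\|D_x^{-1-2\epsilon}J_y^{3/2+2\epsilon}Q'f\|$. This completes the proof. ∎

## 6. Why the two corrections are necessary

Suppose the printed theorem holds for some $\beta$. Let $u^\eta$ be the solution with data $\eta f$. Lipschitz dependence at zero bounds $u^\eta/\eta$ by $C\|f\|_{Z_0}$ in the asserted spaces, on some interval $[0,T']$. By Duhamel's formula, $u^\eta/\eta\to U(t)f$ in $C_tH^1$ as $\eta\to0$. Hence
$$\|U(t)f\|_{L^\infty([0,T'];Z_0)}+\|U(t)f\|_{Z_{T'}}\lesssim\|f\|_{Z_0}. \tag{16}$$
By linearity this extends to complex $f$. We show that each of the two bounds fails. Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2))$.

**The first bound.** Take $\hat f=N^{-1/2}\chi(\xi/N)\chi(\lambda)$, with $N\to0$. Then $\|f\|\sim1$ and $\|f\|_{Z_0}\lesssim N^{-3/4-\epsilon}$.

For $t\in[T'/2,T']$, the one-dimensional Schrödinger kernel gives $|\mathcal F_xU(t)f(\xi,y)|\lesssim t^{-1/2}$. So, for a small fixed $c$, at least half the mass of $U(t)f$ lies in $|y|\ge ct/N$. The first term of $Z'$ now gives
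$$\|U(t)f\|_{Z_0}\gtrsim N^{-2\alpha}=N^{-1-2\epsilon},$$
contradicting (16).

**The second bound.** Take $\hat g=\chi(\xi)\chi(\lambda/4)$ and $f=N^{3/2}g(Nx,N^2y)$, with $N\to\infty$. Then $QP_-f=f$ and $\|f\|_{Z_0}\lesssim N^4$. Scaling gives
$$U(t)f(x,y)=N^{3/2}\big(U(N^3t)g\big)(Nx,N^2y).$$
Since $\hat g\ge0$, we have $|D_x^s\Delta U(t)f|\gtrsim N^{s+11/2}$ wherever $N^3|t|+N|x|+N^2|y|\le c$. Therefore
$$\|D_x^sP_-\Delta QU(t)f\|_{L^\infty_yL^2_{xt}}\gtrsim N^{s+7/2}.$$
This is incompatible with a bound by $\|f\|_{Z_0}$ for every $s>1/2$. The printed N7 has $s=1$, and Theorem 1 attains $s=1/2$. ∎

**Reference.** [CKS] J. Colliander, C. Kenig, G. Staffilani, *On solutions for the Kadomtsev–Petviashvili I equation*, Moscow Math. J. 1 (2001).
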